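\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\title[Frustration of hypercubes by counting]{The frustration index of fully frustrated hypercubes by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F_n$ be the least number of negative edges in a signing of the
$n$-cube that makes every square negative. Wang recently proved that
\[
 F_{r^2+1}=(r^2-r+1)2^{r^2-1}
\]
for all positive integers $r$, and found $F_n$ in six further dimensions
for each multiple $r$ of four. We give a short proof of this theorem by
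counting edges. Wang's lifting of Boolean functions between weighted
cubes is replaced by a single step, in which a signing is pulled back
along the addition map $\Z_4\times\Z_4\to\Z_4$. Only the mean sign in each
direction has to be followed, and no adjacency matrices or
eigenfunctions are used. The same step gives Wang's estimate
$F_n=(n-\sqrt n+O(n^{-1/2}))2^{n-2}$ for all $n$.
\end{abstract}
\maketitle

\section{Introduction}
A question of Erd\H{o}s~\cite{Erdos} is whether a subgraph of the
$n$-cube $Q_n$ without a square can keep asymptotically more than half
of the edges. Large square-free subgraphs can be obtained from signings.
A signing $\sigma\colon E(Q_n)\to\{-1,1\}$ is \emph{fully frustrated} if
the four signs around every square multiply to $-1$. Its positive edges
contain no square, so one would like the negative edges to be few.

Write $F_n$ for the least number of negative edges in such a signing.
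To \emph{switch} at a vertex is to reverse the signs of all edges at
that vertex. Switching preserves full frustration, and any two fully
frustrated signings of $Q_n$ are related by a sequence of switchings.
Thus $F_n$ is the \emph{frustration index} of each of them.

A theorem of Bialostocki~\cite{Bialostocki} implies
$F_n\ge(n-\sqrt n)2^{n-2}$. A construction of Brass, Harborth and
Nienborg~\cite{BHN}, studied in terms of signed graphs by Laplante,
Naserasr, Sunny and Wang~\cite{LNSW}, meets this bound when $n$ is a
power of four. The problem had arisen earlier for the fully frustrated
Ising model. There Derrida, Pomeau, Toulouse and
Vannimenus~\cite{DPTV} combined a second moment with parity. For every
positive integer $r\not\equiv n\pmod2$, their argument yields
\begin{equation}\label{eq:parity}
 F_n\ge\left(n-\frac{n+r^2-1}{2r}\right)2^{n-2}.
\end{equation}
See Minamoto~\cite{Minamoto} for the history of the small dimensions.
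Lujia Wang~\cite{Wang} recently showed that \eqref{eq:parity} is sharp
for every $r$ in a suitable dimension. Our purpose is to give a simpler
proof of this result.

\begin{theorem}[{Wang~\cite[Theorem~1.1]{Wang}}]\label{thm:exact}
Let $r$ be a positive integer. Then
\begin{equation}\label{eq:family}
 F_{r^2+1}=(r^2-r+1)2^{r^2-1}.
\end{equation}
If moreover $4\mid r$, then for each $p\in\{\pm1,\pm2,\pm3\}$ we have
\begin{equation}\label{eq:six}
 F_n=(n-r-p/4)2^{n-2},\qquad n=r^2+1+pr/2.
\end{equation}
All these values attain the bound \eqref{eq:parity}.
\end{theorem}

We also recover Wang's estimate for arbitrary dimensions.

\begin{theorem}[{Wang~\cite[Theorem~1.2]{Wang}}]\label{thm:uniform}
For some absolute constant $C$ and all $n\ge1$,
\[
 (n-\sqrt n)2^{n-2}\le F_n\le
 \left(n-\sqrt n+\frac{C}{\sqrt n}\right)2^{n-2}.
\]
\end{theorem}

The proofs in~\cite{Wang} start from a small cube with weighted
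directions and refine the weights until all are one. Most of the work
lies in showing that two kinds of refinement can be realized by
isometries that preserve Boolean functions and intertwine the weighted
adjacency operators~\cite[Lemma~2.1]{Wang}. This uses an eigenfunction
on $Q_4$, anticommutation relations, a count of fibers through the
adjoint map, and parity operators and signed swaps to place the
refinement inside a larger cube.

Two observations make all of this unnecessary. First, $F_n$ depends only
on an average, so it is enough to know the mean sign in each direction.
Second, if a square is viewed as $\Z_4$, then both refinements come from
adding two residues modulo four (Lemma~\ref{lem:split}). The
eigenfunctions needed for \eqref{eq:six} are likewise replaced by an edge
count (Lemma~\ref{lem:hamming}).

The arithmetic of the proof is Wang's. We take from~\cite{Wang} the
formula for refining a pair of weights, the process that reduces all
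weights to one, the starting weights $(r,1)$ and
$(3,1,1,1,1,1,1,1)$, the use of a Hamming code for the latter, and the
idea of changing one weight to reach other dimensions. Everything we use
is proved below.

Section~\ref{sec:splits} contains the construction, and
Section~\ref{sec:exact} deduces Theorem~\ref{thm:exact}.
Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}.
Section~\ref{sec:remarks} compares the two constructions and lists some
further exact values.

\section{Profiles and splits}\label{sec:splits}
Let $\sigma$ be a fully frustrated signing of $Q_d$. Its \emph{profile}
is the vector $v=(v_1,\ldots,v_d)$ in which $v_i$ is the mean sign of
the $2^{d-1}$ edges in direction $i$. We call a vector a profile if it
arises in this way. For example, a square with one negative edge has
profile $(1,0)$. Direction $i$ contains $(1-v_i)2^{d-2}$ negative edges,
so
\begin{equation}\label{eq:mu}
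 F_n=(n-\mu_n)2^{n-2},\qquad
 \mu_n=\max\{v_1+\cdots+v_n : v\text{ is a profile of length }n\}.
\end{equation}
To prove \eqref{eq:family} we need a profile of length $r^2+1$ with sum
$r$. We shall build it from $(1,0)$.

Permuting the entries of a profile gives a profile. So does appending a
zero. To see this, put the same signing on two opposite facets of
$Q_{d+1}$, and give the edge joining the two copies of $x$ the sign
$(-1)^{x_1+\cdots+x_d}$. Every new square has two equal signs from the
facets and two opposite joining signs, and the joining signs have mean
zero. In particular, fully frustrated signings exist in every dimension.

To \emph{split} two entries $a,b$ of a vector is to make the replacement
\begin{equation}\label{eq:split}
 (a,b)\longmapsto
 \left(\frac{a+b}2,\frac{a+b}2,\frac{a-b}2,\frac{a-b}2\right),
\end{equation}
keeping the other entries. This linear map preserves the Euclidean norm
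$\|\cdot\|$. Hence splitting two vectors in the same positions preserves
their inner product $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lem:split}
Splitting two entries of a profile gives a profile.
\end{lemma}
\begin{proof}
Let $\sigma$ be a fully frustrated signing of $Q_d$ with profile $v$. We
may assume that $v_1,v_2$ are the entries to be split. Regard $Q_2$ as
the cycle on $\Z_4$, whose edges alternate between directions $1$ and
$2$. Then
\[
 Q_d=\Z_4\times Q_{d-2},\qquad Q_{d+2}=\Z_4\times\Z_4\times Q_{d-2},
\]
and the map $\phi(x,y,z)=(x+y,z)$ sends edges of $Q_{d+2}$ to edges of
$Q_d$. Call an edge of $Q_{d+2}$ an $x$-, $y$- or $z$-edge according to
the component that changes along it. Give each edge the sign of its
image under $\phi$, but reverse this sign on every $y$-edge whose image
has direction $2$.

We check that all squares are negative. If $x$ or $y$ is constant on a
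square, then $\phi$ maps it bijectively to a square of $Q_d$, and either
none or two of its signs are reversed. So it is negative. Any other
square has $z$ constant and vertices
\[
 (x,y),\quad(x+1,y),\quad(x+1,y+1),\quad(x,y+1).
\]
With $s=x+y$, its image is the walk $s,s+1,s+2,s+1,s$. This walk uses
each of two edges twice, so the signs taken from $\sigma$ multiply to
$1$. The two $y$-edges map to $\{s,s+1\}$ and $\{s+1,s+2\}$, and exactly
one of these has direction $2$. This square is therefore negative too.

It remains to find the profile. As $y$ runs through $\Z_4$, the image of
the edge from $(x,y,z)$ to $(x+1,y,z)$ runs once around the cycle
$\Z_4\times\{z\}$. Thus each of the two directions of $x$-edges covers
the edges of directions $1$ and $2$ uniformly, and has mean sign
$(v_1+v_2)/2$. The same holds for the $y$-edges with direction $2$
reversed, which gives $(v_1-v_2)/2$. Each direction of $z$-edges covers
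the corresponding direction of $Q_d$ four times and keeps its mean.
\end{proof}

We now choose which entries to split. For a vector of nonnegative
integers, a \emph{move} consists of appending a zero, or of splitting two
entries $a>b$ of the same parity. The entries remain nonnegative
integers. The next lemma is the reduction in the proof
of~\cite[Theorem~2.2]{Wang}.

\begin{lemma}\label{lem:ones}
Let $w$ be a vector of nonnegative integers with greatest common divisor
one. Some sequence of moves turns $w$ into a vector with $\|w\|^2$
entries equal to one and all other entries zero.
\end{lemma}
\begin{proof}
As long as possible, split two distinct odd entries, or split a positive
even entry together with an appended zero. Each step increases the number
of nonzero entries, which cannot exceed $\|w\|^2$. When the process
stops, all nonzero entries have the same value $c$. In \eqref{eq:split}
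the old entries are the sum and the difference of two new ones. So $c$
divides every entry of $w$, and $c=1$. The norm has not changed, which
gives the number of ones.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $v$ be a profile, and let $w$ be a vector of the same length whose
entries are nonnegative integers with greatest common divisor one. If
$n=\|w\|^2$, then
\[
 \mu_n\ge\langle w,v\rangle.
\]
\end{proposition}
\begin{proof}
Perform the moves of Lemma~\ref{lem:ones} on $w$, and the same operations
in the same positions on $v$. By Lemma~\ref{lem:split}, $v$ remains a
profile, and $\langle w,v\rangle$ does not change. At the end this inner
product is the sum of $n$ entries of $v$. The corresponding $n$
directions span a family of parallel copies of $Q_n$, each fully
frustrated. The average of their profile sums is $\langle w,v\rangle$,
and each of these sums is at most $\mu_n$.
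\end{proof}

\section{Exact values from profiles}\label{sec:exact}
The matching upper bound on $\mu_n$ is the argument
of~\cite{DPTV}, in the form used in~\cite[Lemma~3.1]{Wang}. By
\eqref{eq:mu}, its second assertion is \eqref{eq:parity}.

\begin{lemma}\label{lem:upper}
We have $\mu_n\le\sqrt n$. If $r$ is a positive integer with
$r\not\equiv n\pmod2$, then $\mu_n\le(n+r^2-1)/(2r)$.
\end{lemma}
\begin{proof}
Take a signing attaining $\mu_n$, and let $h(x)$ be the sum of the signs
at the vertex $x$. The mean of $h$ is $\mu_n$. Two edges with a common
vertex lie in exactly one square. So in $\sum_xh(x)^2$ a square with
signs $a,b,c,d$ in cyclic order contributes the cross terms
$2(a+c)(b+d)$. This vanishes because $abcd=-1$. Hence $h^2$ has mean
$n$, and $\mu_n\le\sqrt n$. If $r\not\equiv n\pmod2$, then $h(x)-r$ is
odd. Averaging $(h(x)-r)^2\ge1$ gives $n-2r\mu_n+r^2\ge1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:family} in Theorem~\ref{thm:exact}]
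Proposition~\ref{prop:transfer} with $v=(1,0)$ and $w=(r,1)$ gives
$\mu_{r^2+1}\ge r$. The bound of Lemma~\ref{lem:upper} is also $r$. Now
apply \eqref{eq:mu}.
\end{proof}

For example, when $r=3$ the first move takes $w$ to $(2,2,1,1)$ and $v$
to $(\frac12,\frac12,\frac12,\frac12)$. Splitting each $2$ with a zero
then gives a profile with eight entries $\frac14$ and two entries
$\frac12$, whose sum is $3$.

For \eqref{eq:six} we need profiles of norm one having an entry
$\frac14$, $\frac12$ or $\frac34$.

\begin{lemma}\label{lem:hamming}
If $q\ge2$ is a power of two, then the vector
$(1-1/q,\,1/q,\ldots,1/q)$ of length $2q$ is a profile. Its norm is one.
\end{lemma}
\begin{proof}
Put $m=2q-1$ and let $H\subseteq V(Q_m)$ be the binary Hamming code, the
kernel of the matrix over $\mathbb F_2$ whose columns are all the nonzero
vectors of length $\log_2(2q)$. It contains a fraction $1/(2q)$ of the
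vertices, and distinct codewords are at distance at least three. The
edges meeting $H$ thus form vertex-disjoint stars. These \emph{star
edges} make up a fraction $1/q$ of each direction, and every square
contains none or two of them.

Take a fully frustrated signing of $Q_m$ and switch at leaves of the
stars until all star edges are positive. Put this signing on one facet of
$Q_{m+1}$. On the opposite facet keep the signs of the star edges and
reverse all others, which leaves every square negative. Make the edge
joining the two copies of $x$ negative exactly when $x\in H$. The square
over a star edge has equal signs in the facets and opposite joining
signs. The square over any other edge has opposite signs in the facets
and equal joining signs. So the signing is fully frustrated.

The joining edges have mean sign $1-1/q$. In each of the other directions
the star edges are positive in both facets and the remaining edges cancel
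in pairs, so the mean sign is $1/q$. Finally, $(q-1)^2+(2q-1)=q^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:six} in Theorem~\ref{thm:exact}]
Let $v$ be the profile of Lemma~\ref{lem:hamming}, with $q=2$ if $|p|=2$
and $q=4$ otherwise. Choose $i\ne j$ with $v_i=1/q$ and $v_j=|p|/4$. Let
$\varepsilon$ be the sign of $p$, and obtain $w$ from $rv$ by adding
$\varepsilon$ to entry $j$. The entries of $w$ are nonnegative integers.
Their greatest common divisor is one, since $w_i=r/q$ and
$w_j\equiv\varepsilon\pmod{r/q}$. As $\|v\|=1$,
\[
 \|w\|^2=r^2+2r\varepsilon v_j+1=n,\qquad
 \langle w,v\rangle=r+\varepsilon v_j=r+p/4.
\]
Proposition~\ref{prop:transfer} gives $\mu_n\ge r+p/4$. Here $n$ is odd
and $r$ is even, so Lemma~\ref{lem:upper} applies, and its bound is
$r+p/4$. This proves \eqref{eq:six}, with equality in \eqref{eq:parity}.
\end{proof}

\section{The bound in all dimensions}\label{sec:uniform}
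If $v$ is a profile, then so is $-v$, by reversing every sign. When
$\|v\|=1$, Proposition~\ref{prop:transfer} therefore says that
\begin{equation}\label{eq:distance}
 n-\mu_n^2\le\|w\|^2-\langle w,v\rangle^2\le\|w-tv\|^2
 \qquad\text{for every real }t.
\end{equation}
So it suffices to find a vector $w$ of squared norm $n$ at bounded
distance from a multiple of $v$. We adjust the norm by raising an entry
of suitable size, which is supplied by the following variant
of~\cite[Lemma~4.1]{Wang}.

\begin{lemma}\label{lem:entry}
Let $q\ge1$ and $a\ge0$ be integers with $3a\le q$. From one entry $q$
and $q$ further entries equal to one, some sequence of moves produces an
entry $a$.
\end{lemma}
\begin{proof}
We use induction on $q$. If $a=0$, append a zero. Otherwise $q\ge3$.
Split $(q,0)$ or $(q,1)$, according to the parity of $q$. This gives two
copies of $s=\lceil q/2\rceil<q$ and leaves at least $s$ ones. If
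$3a\le s$, apply the induction hypothesis to one copy. If not, then
$s<3a\le2s$, so $b=|2a-s|$ satisfies $3b\le s$. By induction we obtain an
entry $b$ from one copy of $s$. Splitting the other copy with $b$ is a
move, and $a$ is one of the new entries $(s\pm b)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By \eqref{eq:mu} and Lemma~\ref{lem:upper}, it is enough to show that
$n-\mu_n^2\le192$. Indeed, $\mu_n\ge0$, so this gives
$0\le\sqrt n-\mu_n\le192/\sqrt n$. We may assume $n>192$. Choose the
integer $q\ge1$ with $4q^2\le n-145<4(q+1)^2$, and write
\[
 n-145-4q^2=24a+m,\qquad a\ge0,\quad 0\le m\le23,
\]
with $a,m$ integers. Then $24a\le8q+3$, and so $3a\le q$.

Start with $w=(2q,1)$ and $v=(1,0)$, and repeat on $v$ every move made on
$w$. Throughout, $v$ is a profile and
\[
 \|v\|=1,\qquad\|w\|^2=4q^2+1,\qquad\|w-2qv\|=1.
\]
Split $2q$ with a zero to get four copies of $q$. By
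Lemma~\ref{lem:ones}, one copy and the entry $1$ yield $q^2+1$ ones. By
Lemma~\ref{lem:entry}, a second copy and $q$ of these ones yield an entry
$a$, while another entry $1$ is left untouched. Finally append $m$ zeros.

Obtain $w'$ from $w$ by raising the entry $a$ to $a+12$ and the last $m$
zeros to one. It still has an entry $1$, and
\[
 \|w'\|^2=4q^2+1+24a+144+m=n,\qquad
 \|w'-2qv\|^2\le(1+12)^2+m\le192.
\]
Now apply \eqref{eq:distance} to $w'$ and $v$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\noindent\textbf{Comparison with lifting.}\enspace
The identification of $Q_2$ with $\Z_4$ is the Gray map familiar from
coding theory~\cite{HKCSS}. Wang observes that the pair refinement
in~\cite{Wang} is governed by the four-bit function of
Ambainis~\cite{Ambainis}, which also appears in~\cite{LNSW}. After
relabeling the vertices of $Q_4$, that function tests whether
$x+y\in\{0,1\}$. The map $\phi$ is thus implicit in~\cite{Wang}. Our
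contribution is to write it as addition and to verify its effect directly
on edges.

Following only the mean signs loses nothing about the signed degrees in
Theorem~\ref{thm:exact}. Equality in Lemma~\ref{lem:upper} forces
$h(x)=r\pm1$ at every vertex, and the mean of $h$ then fixes how often
each value occurs. We have not tried to optimize the constant $192$, and
we do not treat the other results of~\cite{Wang}, such as $F_9=772$.

\smallskip\noindent\textbf{Further dimensions.}\enspace
Let $q\ge2$ be a power of two dividing $r$. The proof of \eqref{eq:six}
applies to any profile of norm one whose entries are nonnegative
multiples of $1/q$, provided that $v_j>0$ and some other entry is $1/q$.
It gives
\[
 F_n=(n-r-t)2^{n-2},\qquad n=r^2+1+2rt,\qquad t=\pm v_j.
\]
By Lemma~\ref{lem:hamming} we may take $|t|=1/q$ or $|t|=1-1/q$. Applying
Lemma~\ref{lem:entry} to $q$ times that profile also allows $|t|=a/q$ for
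every integer $a$ with $1\le a\le(q-1)/3$. In the other direction,
\eqref{eq:mu} shows that equality in \eqref{eq:parity} requires
$t=(n-r^2-1)/(2r)$ to be a dyadic rational. We do not know whether this
condition is sufficient when $|t|<1$.

\end{document}
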